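\documentclass[a4paper,UKenglish]{lipics-v2019}
\title{Sparse Progress Measures and the Strahler Number of a Parity Game}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sparse Progress Measures and the Strahler Number}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic and verification}
\keywords{parity game, Strahler number, progress measure, register game}
\nolinenumbers
\hideLIPIcs

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Reg}[2]{\mathcal{R}^{#1}(#2)}
\newcommand{\Def}[2]{\mathcal{D}^{#1}(#2)}
\newcommand{\Strah}[1]{\mathrm{Str}(#1)}
\newcommand{\low}[1]{\mathrm{low}(#1)}
\newcommand{\nz}[1]{\lVert #1 \rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\seq}[1]{\langle #1 \rangle}

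\begin{document}

\maketitle

\begin{abstract}
  The Strahler number of a parity game measures how much its attractor
  decompositions have to branch. Daviaud, Jurdzi\'nski, and
  Thejaswini~(2020) have proved that games with $n$ vertices, $d$
  priorities, and Strahler number~$k$ can be solved in quasi-linear space
  and in time $n^{O(1)} \cdot (d/2k)^k$. A short proof of their theorem is
  given. Numbering the vertices by consecutive integers turns an attractor
  decomposition directly into a progress measure whose values are integer
  vectors with at most $k$ non-zero entries. The vectors that can arise are
  counted by a telescoping product and enumerated like the readings of an
  odometer.

  It is also shown that such sparse progress measures characterize the
  Strahler number exactly. This yields short proofs of the two structural
  results of the same authors, which relate the Strahler number to
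  Lehtinen's register games and to trees of progress measures.
\end{abstract}

\section{Context}

\subparagraph*{Parity Games.}
In a parity game, two players move a token along the edges of a graph, and
the winner is decided by the parity of the highest priority that is seen
infinitely often. Computing the winners is the algorithmic core of the
emptiness problem for tree automata and of $\mu$-calculus model
checking~\cite{EJ91,Zie98}. The first quasi-polynomial algorithm is due to
Calude, Jain, Khoussainov, Li, and Stephan~\cite{CJKLS17}. It was followed
by the succinct progress measures of Jurdzi\'nski and Lazi\'c~\cite{JL17}
and by the register games of Lehtinen~\cite{Leh18,LB20}. Czerwi\'nski et
al.~\cite{CDFJLP19} have explained all three in terms of universal trees.

\subparagraph*{Strahler Number.}
Daviaud, Jurdzi\'nski, and Thejaswini~\cite{DJT20} have applied the Strahler
number, a classical measure of branching in trees~\cite{ELS14}, to attractor
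decompositions. Their main theorem is that games of Strahler number~$k$ can
be solved in quasi-linear space and time $n^{O(1)} \cdot (d/2k)^k$. They have
also proved that a player's Strahler number is the number of registers that
the player needs in Lehtinen's defensive register game.

\subparagraph*{Related Work.}
The proof of the main theorem in~\cite[Sections~5--7]{DJT20} has five stages.
Two families of trees are defined by mutual recursion and proved universal.
Their sizes are bounded by another induction. They are labelled by bit
strings and shown to equal two explicitly described families. Successors of
leaves in the latter are computed by a case analysis. Finally, attractor
decompositions are translated into progress measures, so that the lifting
algorithm~\cite{Jur00,JL17} applies. Koh and Loho~\cite{KL25} have since run
strategy iteration on the same trees, and Idir and Lehtinen~\cite{IL25} have
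used variants of Strahler numbers and register games to study the index of
tree languages. We know of no simpler proof of the theorem in the literature.

Recent preprints give polynomial-time algorithms for all parity games.
Comin~\cite{Com26}, building on work of OpenAI and of Hajiaghayi and Mittal,
states a bound of $O(m + n^{40}(d+1))$ operations for games with $m$ edges.
His theorems rest on a much more involved method and do not assert
quasi-linear space. We make no use of them.

\subparagraph*{Our Contributions.}
We prove the main theorem of~\cite{DJT20} in full (Theorem~\ref{thm:main}).
The five stages are replaced by a one-line definition of a set of integer
vectors (Definition~\ref{def:counter}) and a single induction
(Lemma~\ref{lem:measure}). Counting the vectors and computing their
successors take a paragraph each. The proof occupies
Sections~\ref{sec:counters}, \ref{sec:measures}, and~\ref{sec:lifting}, and it
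includes the analysis of lifting. The only result on games that we take from
the literature is positional determinacy.

Section~\ref{sec:registers}, which the algorithm does not need, reproves the
equality of the Strahler and Lehtinen numbers. For the harder inequality,
\cite{DJT20} introduces tight and offensively optimal decompositions and
assembles strategies for the opponent. We read the decomposition off the
winner's own strategy.

Several ideas are inherited. Spending no bits on a child of the highest
Strahler number is the idea behind the trees of~\cite{DJT20}, and our vectors
are an arithmetic counterpart of the tuples of bit strings used there and
in~\cite{JL17}. Naming an interval by a round binary number inside it goes
back to the alphabetic codes of Gilbert and Moore~\cite{GM59}. The order in
which we list vertices comes from the known translation of decompositions
into progress measures~\cite{DJL18,DJT20}. What is added here is that one
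numbering of the vertices performs the translation and the compression at
once, and that it makes the range of every entry an interval of integers.

\section{Dominions, Decompositions, and Strahler Numbers}

\subparagraph*{Traps, Attractors, and Dominions.}
We use the terminology of~\cite{DJT20}. A \emph{parity game}~$\Gc$ is a
finite directed graph $(V,E)$ without sinks, in which each vertex~$v$ belongs
to Steven or to Audrey and has a \emph{priority} $\pi(v) \in \{0,1,2,\dots\}$.
It is \emph{$(n,d)$-small} if $|V| \leq n$ and no priority exceeds~$d$. The
owner of the current vertex chooses the next edge, and Steven wins if the
highest priority seen infinitely often is even. The \emph{dual} game is
obtained by exchanging the owners and adding~$1$ to all priorities. Each
notion defined for Steven is defined for Audrey by passing to the dual game.

We say that Steven can \emph{force} an edge of some kind at~$v$ if either
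$v$ is his and some edge out of~$v$ is of that kind, or $v$ is Audrey's and
all edges out of~$v$ are. A set $R$ is a \emph{trap for Audrey} if he can
force an edge into~$R$ at every vertex of~$R$. A trap for either player
induces a subgame $\Gc \cap R$. The \emph{Steven attractor} $A$ to a set~$B$
is obtained from~$B$ by adding, one at a time and for as long as possible, a
vertex at which he can force an edge into the current set. We call the order
of these additions the \emph{attraction order}. The complement of~$A$ is a
trap for Steven, and we write $\Gc \setminus A$ for its subgame.

A \emph{Steven dominion strategy} on~$D$ is a set of edges within~$D$, such
that he can force one of them at every vertex of~$D$, and the highest
priority on each cycle that they form is even. If one exists, then $D$ is a
\emph{Steven dominion}.

\subparagraph*{Attractor Decompositions.}
Let $d$ be an even bound on the priorities in~$\Gc$. A \emph{Steven
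$d$-attractor decomposition} of~$\Gc$ is a sequence
$\Hc = \seq{A, (S_1,\Hc_1,A_1), \dots, (S_\ell,\Hc_\ell,A_\ell)}$, with
$\ell = 0$ if $d = 0$, that satisfies the following conditions:
\begin{itemize}
\item $A$ is the Steven attractor to the vertices of priority~$d$, and
  $\Gc_1 = \Gc \setminus A$;
\item $S_i$ is a non-empty trap for Audrey in~$\Gc_i$ with priorities at most
  $d-2$, and $\Hc_i$ is a Steven $(d-2)$-attractor decomposition of
  $\Gc \cap S_i$;
\item $A_i$ is the Steven attractor to~$S_i$ in~$\Gc_i$, and
  $\Gc_{i+1} = \Gc_i \setminus A_i$;
\item $\Gc_{\ell+1}$ is empty.
\end{itemize}

\begin{theorem}[Positional determinacy~\cite{EJ91,Zie98}]
\label{thm:determinacy}
  The vertices of a parity game are partitioned into the largest Steven
  dominion $W_\Even$ and the largest Audrey dominion $W_\Odd$. Each of the two
  induces a subgame that has an attractor decomposition for its player.
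\end{theorem}

\subparagraph*{Strahler Numbers.}
The \emph{Strahler number} of a one-node tree is~$1$. For any other rooted
tree, let $m$ be the largest Strahler number of a subtree rooted at a child
of the root. The Strahler number of the tree is $m$ if just one child
attains~$m$, and $m+1$ otherwise. We view $\Hc$ as a tree whose root has the
subtrees $\Hc_1,\dots,\Hc_\ell$, and we write $\Strah{\Hc}$ for its Strahler
number. Thus, for $k \geq 1$,
\begin{equation}
\label{eq:strahler}
  \Strah{\Hc} \leq k \iff
  \text{$\Strah{\Hc_i} \leq k$ for all $i$, with equality for at most one $i$.}
\end{equation}
The tree has at most $d/2+1$ levels, and the sets $S_i$ are non-empty and
disjoint. By induction, $\Strah{\Hc} \leq d/2+1$, and
$\Strah{\Hc} \leq \floor{\lg |V|} + 1$ if $V \neq \emptyset$.

The \emph{Steven Strahler number} of~$\Gc$ is the least Strahler number of a
Steven $d$-attractor decomposition of $\Gc \cap W_\Even$. Here we take $d$ to
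be the least even bound on the priorities in~$\Gc$;
Theorem~\ref{thm:equivalence} shows that the choice is immaterial. The
\emph{Strahler number} of~$\Gc$ is the larger of its Steven and Audrey
Strahler numbers.

\section{Dyadic Counters}
\label{sec:counters}

This section describes the search space of the algorithm. For an integer
$y \neq 0$, let $\low{y}$ be the largest power of two that divides~$y$.
Integer vectors of equal length are compared lexicographically.

\begin{definition}[Dyadic counters]
\label{def:counter}
  The set $C^k_{n,h}$ consists of the vectors in~$\Ints^h$ whose non-zero
  entries $y_1,\dots,y_j$, read from left to right, satisfy
  \[
    j \leq k, \qquad |y_1| < n, \qquad
    |y_{i+1}| < 2 \cdot \low{y_i} \quad \text{for $1 \leq i < j$.}
  \]
\end{definition}
The zero vector is always a counter. For another example,
$\seq{0,12,0,-6,3}$ is in $C^3_{16,5}$, because $12 < 16$,
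$6 < 2 \cdot \low{12} = 8$, and $3 < 2 \cdot \low{-6} = 4$.

\begin{lemma}
\label{lem:size}
  If $t = \floor{\lg n}$ then
  $|C^k_{n,h}| \leq 2^{t+k} \binom{t+k}{k} \sum_{j=0}^{k} \binom{h}{j}$.
\end{lemma}

\begin{proof}
  There are $\binom{h}{j}$ ways to place $j$ non-zero entries. Put $t_0 = t$
  and $\low{y_i} = 2^{t_i}$. Then $|y_i| < 2^{t_{i-1}+1}$ for
  $i = 1,\dots,j$. Hence $t \geq t_1 \geq \dots \geq t_j \geq 0$, which
  leaves $\binom{t+j}{j}$ choices for the exponents. Once they are fixed,
  $y_i$ is an odd multiple of $2^{t_i}$ of absolute value below
  $2^{t_{i-1}+1}$, and there are $2^{t_{i-1}-t_i+1}$ of those. The product of
  these numbers telescopes to $2^{t-t_j+j} \leq 2^{t+k}$.
\end{proof}

We store a counter as the list of the positions and values of its non-zero
entries. This takes $O(k)$ machine words of $O(\log(n+h))$ bits each.

\begin{lemma}
\label{lem:successor}
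  Let $n \geq 2$ and $k \geq 1$. In $O(k)$ word operations one can compute
  the least element of $C^k_{n,h}$, and one can compute the successor of a
  given element or find that it has none.
\end{lemma}

\begin{proof}
  Fix the entries of a counter to the left of some position. Let $b = n$ if
  none of them is non-zero, let $b = 1$ if $k$ of them are, and otherwise let
  $b = 2 \cdot \low{y}$, where $y$ is the last non-zero one. The possible
  values at this position are exactly $1-b, \dots, b-1$, since each of them
  can be followed by zeros. Counters therefore advance like an odometer: add
  $1$ to the rightmost entry that is below its maximum, and then set the
  later entries, from left to right, to their minima. If no entry is below
  its maximum then there is no successor. Setting all entries to their minima
  gives the least counter.

  We have $b = 1$ after the $k$-th non-zero entry and $b \geq 2$ elsewhere.
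  So the search can start at the $k$-th non-zero entry (at the last position
  if there are fewer), and it passes over non-zero entries only. Likewise,
  the minima written are non-zero until the counter has $k$ non-zero entries,
  and then we can stop.
\end{proof}
For example, the successor of the counter above is $\seq{0,12,0,-5,-1}$.

\section{Sparse Progress Measures}
\label{sec:measures}

In this section we turn an attractor decomposition into a labelling of
vertices by counters. Let $d = 2h$ bound the priorities in~$\Gc$, and index
the entries of $x \in \Ints^h$ by $d-1, d-3, \dots, 1$, from left to right.
The \emph{$p$-truncation} $x|_p$ is the prefix of~$x$ formed by the entries
of index at least~$p$. We write $\nz{x}$ for the number of non-zero entries
of~$x$.

\begin{definition}
\label{def:sparse}
  Let $\mu : V \to \Ints^h$. An edge $(v,u)$ with $\pi(v) = p$ is
  \emph{$k$-progressive} if
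  \begin{itemize}
  \item $\mu(v)|_p > \mu(u)|_p$, or
  \item $\mu(v)|_p = \mu(u)|_p$, the priority $p$ is even, and
    $\nz{\mu(v)|_p} < k$.
  \end{itemize}
  We call $\mu$ a \emph{$k$-sparse progress measure} if at every vertex~$v$
  we have $\nz{\mu(v)} \leq k$ and Steven can force a $k$-progressive edge.
\end{definition}
Without the two conditions on non-zero entries, this is the usual notion of a
progress measure~\cite{Jur00}. The condition $\nz{\mu(v)|_p} < k$ is used
only in Section~\ref{sec:registers}, where it makes the correspondence with
the Strahler number exact. Taking prefixes preserves non-strict
inequalities, so for every $k$-progressive edge $(v,u)$ and every
$p \geq \pi(v)$,
\begin{equation}
\label{eq:descent}
  \mu(v)|_p \geq \mu(u)|_p,
  \quad \text{strictly so if $p = \pi(v)$ and $p$ is odd.}
\end{equation}

\begin{lemma}
\label{lem:measure}
  If a game with at most $n$ vertices has a Steven $2h$-attractor
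  decomposition of Strahler number at most~$k$, then it has a $k$-sparse
  progress measure with values in~$C^k_{n,h}$.
\end{lemma}

\begin{proof}
  Note that $k \geq 1$. Hence every edge out of a vertex of priority~$2h$ is
  $k$-progressive, whatever $\mu$ is, because $2h$-truncations are empty.
  This settles the case $h = 0$. We proceed by induction on~$h$; let the
  decomposition be
  $\seq{A, (S_1,\Hc_1,A_1), \dots, (S_\ell,\Hc_\ell,A_\ell)}$.

  \emph{Numbering.} List the vertices in the order
  \[
    A, \quad S_1, \quad A_1 \setminus S_1, \quad \dots, \quad
    S_\ell, \quad A_\ell \setminus S_\ell,
  \]
  where each attractor starts with its target and continues in attraction
  order. Cut the list into \emph{blocks}: each $S_i$ is a block, and every
  other vertex is a block by itself. By~\eqref{eq:strahler}, at most one
  $S_i$ has $\Strah{\Hc_i} = k$. Number the list by consecutive integers so
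  that $0$ falls in that block, or in any block if there is no such~$S_i$.

  A block~$B$ is now an interval of integers, so it contains a multiple of
  $2^{\floor{\lg |B|}}$. Let its \emph{label} $c(B)$ be such a multiple,
  choosing $0$ when possible. Labels increase strictly along the list, and
  \begin{equation}
  \label{eq:labels}
    |c(B)| < n, \qquad\qquad
    |B| < 2 \cdot \low{c(B)} \quad \text{if $c(B) \neq 0$.}
  \end{equation}

  \emph{The measure.} Let $k_i = k$ if $c(S_i) = 0$, and $k_i = k-1$
  otherwise. Then $\Strah{\Hc_i} \leq k_i$, so by induction $\Gc \cap S_i$ has
  a $k_i$-sparse progress measure $\mu_i$ with values in
  $C^{k_i}_{|S_i|,h-1}$. Writing $\cdot$ for concatenation, set
  \[
    \mu(v) =
    \begin{cases}
      \seq{c(S_i)} \cdot \mu_i(v) & \text{if $v \in S_i$,} \\
      \seq{c(\{v\}), 0, \dots, 0} & \text{if $v$ is in no $S_i$.}
    \end{cases}
  \]
  Prepending $c(S_i)$ adds $k - k_i$ non-zero entries. Together
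  with~\eqref{eq:labels}, this gives $\mu(v) \in C^k_{n,h}$. It also shows
  that an edge within~$S_i$ that is $k_i$-progressive for~$\mu_i$ is
  $k$-progressive for~$\mu$.

  \emph{Progress.} Let $\pi(v) < 2h$. An edge from~$v$ to an earlier block
  decreases the first entry, and so it is $k$-progressive. If $v \in A$ then
  Steven can force such an edge, by the attraction order. If $v \in A_i$ then
  all edges from~$v$ that leave~$\Gc_i$ go to earlier blocks, so it suffices
  to force a $k$-progressive edge in~$\Gc_i$. For $v \in A_i \setminus S_i$ he
  can do so by the attraction order. For $v \in S_i$ he can do so
  using~$\mu_i$, because $S_i$ is a trap for Audrey in~$\Gc_i$.
\end{proof}
For example, if the blocks have sizes $1,3,2,5$ and the third must
contain~$0$, then they can be numbered $\{-4\}$, $\{-3,-2,-1\}$, $\{0,1\}$,
$\{2,\dots,6\}$, and their labels are $-4,-2,0,4$.

\section{Sparse Progress Measures and Register Games}
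\label{sec:registers}

This section proves a converse of Lemma~\ref{lem:measure} by way of register
games. A reader who is interested only in the algorithm can go on to
Section~\ref{sec:lifting}.

For $k \geq 0$, a \emph{state} of the \emph{$k$-register game}
$\Reg{k}{\Gc}$~\cite{Leh18,DJT20} is a pair $(v,r)$ of a vertex and of
integer register values $r_k \geq \dots \geq r_1 \geq 0$. In a \emph{round},
Steven picks $i \in \{0,\dots,k\}$; if $i \geq 1$ we say that he
\emph{resets} register~$i$. The \emph{rank} of the round is $2i$ if
$i \geq 1$ and $\max(r_i,\pi(v))$ is even, and it is $2i+1$ otherwise. Each
$r_j$ then becomes $\max(r_j,\pi(v))$ if $j > i$, becomes $\pi(v)$ if $j = i$,
and becomes $0$ if $j < i$. Finally, the owner of~$v$ chooses an edge to the
next vertex. Steven wins if the highest rank seen infinitely often is even.
In the \emph{defensive} game $\Def{k}{\Gc}$ he must in addition avoid rank
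$2k+1$ altogether. In particular, he never wins if $k = 0$. (In~\cite{DJT20}
a round is split into two moves by an extra state of rank~$1$, which does not
affect the winner.)

We say that Steven wins \emph{from a vertex}~$v$ if he wins from $(v,r)$ for
some~$r$. Only finitely many states are reachable from any given one, so
Theorem~\ref{thm:determinacy} provides positional winning strategies. If $R$
is a trap for Steven then his winning strategies from vertices in~$R$ remain
winning over $\Gc \cap R$, since only Audrey loses moves.

\begin{theorem}
\label{thm:equivalence}
  Let $d$ be an even bound on the priorities in~$\Gc$ and let $k \geq 1$. The
  following are equivalent.
  \begin{enumerate}
  \item $\Gc$ has a Steven $d$-attractor decomposition of Strahler number at
    most~$k$.
  \item $\Gc$ has a $k$-sparse progress measure.
  \item Steven wins $\Def{k}{\Gc}$ from every state in which $r_k$ is an even
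    bound on the priorities in~$\Gc$.
  \item Steven wins $\Def{k}{\Gc}$ from every vertex.
  \end{enumerate}
\end{theorem}
Lemma~\ref{lem:measure} gives $1 \Rightarrow 2$, and $3 \Rightarrow 4$ is
trivial. Both remaining implications use the following standard facts.

\begin{proposition}
\label{prop:window}
  (a)~Suppose that register~$i$ is reset in two rounds and that no register
  $j \geq i$ is reset in between. Then the second round has rank~$2i$ if and
  only if the highest priority seen from the first round to the second,
  inclusive, is even. (b)~If Steven wins a play of $\Reg{k}{\Gc}$ then the
  highest priority seen infinitely often in it is even.
\end{proposition}

\begin{proof}
  The highest priority in~(a) is the value of $\max(r_i,\pi(v))$ in the second
  round. For~(b), let $2i$ and $p$ be the highest rank and priority seen
  infinitely often. From some round on, neither is exceeded. Apply~(a) to two
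  later consecutive resets of register~$i$ that enclose an occurrence of~$p$.
\end{proof}

\subparagraph*{From Measures to Register Strategies.}
The measure tells Steven both where to move and which register to reset.

\begin{proof}[Proof of $2 \Rightarrow 3$]
  Steven forces $k$-progressive edges. At a vertex~$v$ he picks
  $k - \nz{\mu(v)|_{\pi(v)}}$ if $\pi(v)$ is even, and $0$ otherwise. Fix a
  play that follows this strategy.

  Consider a suffix of the play in which all priorities are at most~$e$ and
  $\mu(v)|_e$ has a constant value~$z$, with $i = k - \nz{z} \geq 1$. We claim
  that in this suffix no register above~$i$ is reset, and that each reset of
  register~$i$ after the first has rank~$2i$. Indeed, $z$ is a prefix of every
  $\mu(v)|_{\pi(v)}$ in the suffix. So Steven picks at most~$i$, and he picks
  $i$ only if $\pi(v)$ is even and $\mu(v)|_{\pi(v)}$ is $z$ padded with
  zeros. Let two consecutive resets of register~$i$ happen at $u$ and~$w$, and
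  let $p$ be the highest priority seen from $u$ to~$w$, inclusive. Then
  $\mu(u)|_p = \mu(w)|_p$, as both are $z$ padded with zeros. If $p$ were odd
  then it would occur before~$w$, and \eqref{eq:descent} would give
  $\mu(u)|_p > \mu(w)|_p$. So $p$ is even, and the claim follows from
  Proposition~\ref{prop:window}(a).

  Apply the claim to the whole play, with $e = d$ and $i = k$. The first reset
  of register~$k$ also has rank~$2k$, by the assumption on~$r_k$. Hence rank
  $2k+1$ never occurs.

  Now let $e$ be the highest priority seen infinitely often.
  By~\eqref{eq:descent}, $\mu(v)|_e$ eventually has a constant value~$z$.
  Edges out of vertices of priority~$e$ are then $k$-progressive with
  equality, so $e$ is even and $i = k - \nz{z} \geq 1$. Steven resets
  register~$i$ at each such vertex. By the claim, the highest rank seen
  infinitely often is~$2i$.
\end{proof}

\subparagraph*{From Register Strategies to Decompositions.}
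In the next two lemmas, $\Kc$ is a non-empty game whose priorities are smaller
than the even number~$d$. A \emph{$j$-piece} of~$\Kc$ is a non-empty trap~$S$
for Audrey, with priorities at most $d-2$, such that Steven wins
$\Def{j}{\Kc \cap S}$ from every vertex. We will remove some $(k-1)$-pieces,
then one $k$-piece, and then more $(k-1)$-pieces. This pattern is familiar
from the algorithm of Parys~\cite{Par19} and from the trees of~\cite{DJT20}.
Strongly connected components of a strategy are also used by
Lehtinen~\cite{Leh18}.

\begin{lemma}
\label{lem:small-piece}
  If Steven wins $\Reg{j}{\Kc}$ from some vertex then $\Kc$ has a $j$-piece.
\end{lemma}

\begin{proof}
  Fix a positional strategy that wins from some state, and consider the
  finite graph of the states and rounds reachable under it. Let $X$ be a
  strongly connected component that no round leaves, and let $S$ be the set
  of vertices that occur in its states. Then $S$ is a trap for Audrey. Some
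  play that follows the strategy takes every round of~$X$ infinitely often,
  and Steven wins it. Hence the highest rank in~$X$ is even, and by
  Proposition~\ref{prop:window}(b) so is the highest priority in~$S$. Thus
  rank $2j+1$ does not occur in~$X$ and priority $d-1$ does not occur in~$S$.
  The strategy wins $\Def{j}{\Kc \cap S}$ from every state of~$X$.
\end{proof}

\begin{lemma}
\label{lem:large-piece}
  Suppose that Steven wins $\Def{k}{\Kc}$ from every vertex and
  $\Reg{k-1}{\Kc}$ from none. Then $\Kc$ has a $k$-piece, with Steven
  attractor~$A$, such that he wins $\Reg{k-1}{\Kc \setminus A}$ from every
  vertex.
\end{lemma}

\begin{proof}
  Let $S$ be the set of vertices~$v$ such that Steven wins $\Def{k}{\Kc}$ from
  some state $(v,r)$ with $r_k < d$, and let $A$ be its Steven attractor. All
  priorities are below~$d$, so $r_k < d$ holds after every reset of
  register~$k$, and once it holds it does so forever. A winning strategy
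  visits winning states only, and hence from then on it keeps the play
  in~$S$. It follows that $S$ is a trap for Audrey and that Steven wins
  $\Def{k}{\Kc \cap S}$ from every vertex.

  If $r_k < d$ and $\pi(v) = d-1$, then in any play from $(v,r)$ the first
  reset of register~$k$ has rank $2k+1$. A winning strategy from there would
  never reset that register, so it would win $\Reg{k-1}{\Kc}$. Therefore $S$
  has no vertex of priority~$d-1$.

  Finally, take a strategy that wins $\Def{k}{\Kc}$ from a vertex
  outside~$A$, and restrict it to $\Kc \setminus A$, which is a trap for
  Steven. It never resets register~$k$, since the next vertex would be
  in~$S$. So it wins $\Reg{k-1}{\Kc \setminus A}$. In particular
  $\Kc \setminus A \neq \Kc$, and so $S$ is non-empty.
\end{proof}

\begin{proof}[Proof of $4 \Rightarrow 1$]
  We use induction on~$d$, for all $k$ at once. If $d = 0$ then $\seq{V}$ is a
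  decomposition of Strahler number~$1$. Otherwise, remove the Steven attractor
  to the vertices of priority~$d$. Then, for as long as the remaining game has
  a $(k-1)$-piece, remove the Steven attractor to one. What remains is a trap
  for Steven, so he wins the defensive $k$-register game on it from every
  vertex. If it is non-empty then, by Lemma~\ref{lem:small-piece}, it
  satisfies the assumptions of Lemma~\ref{lem:large-piece}. Remove the
  attractor to the $k$-piece that the latter provides. Steven now wins the
  $(k-1)$-register game from every remaining vertex, and removing Steven
  attractors preserves this. By Lemma~\ref{lem:small-piece}, we can therefore
  remove attractors to $(k-1)$-pieces until nothing is left.

  There are no $0$-pieces. For $j \geq 1$, every $j$-piece has a
  $(d-2)$-attractor decomposition of Strahler number at most~$j$, by
  induction. All the pieces used, except at most one $k$-piece, are
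  $(k-1)$-pieces. By~\eqref{eq:strahler}, the resulting decomposition of~$\Gc$
  has Strahler number at most~$k$.
\end{proof}

\subparagraph*{Lehtinen Numbers and Trees of Progress Measures.}
The \emph{Lehtinen number}~\cite{DJT20} of~$\Gc$ is the least $k \geq 1$ such
that Steven wins $\Def{k}{\Gc}$ from all states $(v,r)$ in which
$v \in W_\Even$ and $r_k$ is an even bound on the priorities in~$W_\Even$. It
concerns Steven only, so it is to be compared with his Strahler number.

\begin{corollary}[\cite{DJT20}]
\label{cor:lehtinen}
  The Lehtinen number of a parity game equals its Steven Strahler number.
\end{corollary}

\begin{proof}
  Audrey cannot leave $W_\Even$. By Proposition~\ref{prop:window}(b), a
  strategy that wins the register game for Steven does not leave it either.
  Apply Theorem~\ref{thm:equivalence} to $\Gc \cap W_\Even$.
\end{proof}

An ordinary progress measure may take its entries from any linear order. Its
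\emph{tree} is formed by the prefixes of its values.

\begin{corollary}[\cite{DJT20}]
  Suppose that $W_\Even = V$. If $k$ is the Steven Strahler number of~$\Gc$
  and $k'$ is the least Strahler number of the tree of a progress measure
  on~$\Gc$, then $k \leq k' \leq k+1$.
\end{corollary}

\begin{proof}
  Vectors with at most $k$ non-zero entries form a tree of Strahler number at
  most $k+1$. This follows by induction on their length, since below all
  children of the root but one, at most $k-1$ non-zero entries remain. So
  Lemma~\ref{lem:measure} gives $k' \leq k+1$. Conversely, in the tree of a
  progress measure, relabel the children of each node in order by consecutive
  integers, giving $0$ to a child of the largest Strahler number. Every other
  child has a smaller Strahler number than its parent. If the tree has
  Strahler number~$k'$, then all values now have fewer than $k'$ non-zero
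  entries. The measure is then $k'$-sparse, and
  Theorem~\ref{thm:equivalence} gives $k \leq k'$.
\end{proof}

\section{Dyadic Counter Lifting Algorithm}
\label{sec:lifting}

We search for the measure of Lemma~\ref{lem:measure} with the lifting
algorithm of Jurdzi\'nski~\cite{Jur00}, in a form that needs only increments
and comparisons. Let $\Gc$ have $n \geq 2$ vertices, let $2h$ be the least
even bound on its priorities, and add a largest element $\top$
to~$C^k_{n,h}$. Given $\mu : V \to C^k_{n,h} \cup \{\top\}$, call an edge
\emph{good} if neither end has value~$\top$ and the edge is $k$-progressive.
The procedure $\mathrm{Lift}(\Gc,k)$ is as follows.
\begin{enumerate}
\item Set $\mu(v)$ to the least counter, for every vertex~$v$.
\item While there is a vertex~$v$ with $\mu(v) \neq \top$ at which Steven
  cannot force a good edge, replace $\mu(v)$ by its successor.
\item Return $D = \{v \in V : \mu(v) \neq \top\}$.
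\end{enumerate}

\begin{proposition}
\label{prop:lifting}
  $\mathrm{Lift}(\Gc,k)$ stops after at most $n \cdot |C^k_{n,h}|$ increments,
  and the good edges then form a Steven dominion strategy on~$D$. If the
  Steven Strahler number of~$\Gc$ is at most~$k$ then $D = W_\Even$.
\end{proposition}

\begin{proof}
  Each vertex is incremented at most $|C^k_{n,h}|$ times. At the end, Steven
  can force a good edge at every vertex of~$D$. The highest priority~$p$ on a
  cycle of good edges is even, since otherwise, by~\eqref{eq:descent}, the
  $p$-truncation would strictly decrease around the cycle.

  For the last claim, let $\mu^*$ be the measure on $\Gc \cap W_\Even$ given
  by Lemma~\ref{lem:measure}, extended by $\top$ elsewhere. As $W_\Even$ is a
  trap for Audrey, Steven can force an edge that is good for~$\mu^*$ at each
  of its vertices. We show that $\mu \leq \mu^*$ holds pointwise throughout.
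  It does initially. If it holds and $\mu(v) = \mu^*(v) \neq \top$, then every
  edge out of~$v$ that is good for~$\mu^*$ is good for~$\mu$. So a vertex~$v$
  is incremented only if $\mu(v) < \mu^*(v)$, which preserves the inequality.
  Hence $W_\Even \subseteq D$, and equality holds because $D$ is a Steven
  dominion.
\end{proof}

\begin{theorem}[\cite{DJT20}]
\label{thm:main}
  One algorithm, which is not given~$k$, solves every $(n,d)$-small parity
  game of Strahler number~$k$ in quasi-linear space and in time
  $n^{O(1)} \cdot (d/2k)^k = n^{k \lg(d/k)/\lg n + O(1)}$. The time is
  polynomial in~$n$ whenever $k \cdot \lg(d/k) = O(\log n)$.
\end{theorem}

\begin{proof}
  We may assume that $n = |V| \geq 2$ and $d \geq 1$. For $j = 1,2,\dots$, run
  $\mathrm{Lift}$ with parameter~$j$ on~$\Gc$ and on its dual, and stop when
  the two sets returned cover~$V$. By Proposition~\ref{prop:lifting}, this
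  happens for some $j \leq k$. The two sets are then $W_\Even$ and $W_\Odd$,
  and the good edges give dominion strategies on them.

  Let $t = \floor{\lg n}$ and recall that $k \leq t+1$. Apart from the input,
  we store $O(n)$ counters, that is, $O(n \log n)$ words of $O(\log(n+d))$
  bits. Finding a vertex to increment takes $O(k \cdot |E|)$ word operations,
  and incrementing it takes $O(k)$, by Lemma~\ref{lem:successor}. There are at
  most $2k$ runs, so it remains to bound the number of counters. In both
  games we have $h \leq d$, and hence $k \leq d+1 \leq 2d$. We apply
  Lemma~\ref{lem:size} and the standard inequality
  $\sum_{i \leq k} \binom{m}{i} \leq (em/k)^k$ for $1 \leq k \leq m$, with
  $m = 2d$. For all $j \leq k$,
  \[
    |C^j_{n,h}| \;\leq\; |C^k_{n,h}|
    \;\leq\; 4^{t+k} \left(\frac{2ed}{k}\right)^{k}
    \;=\; 4^t \, (16e)^k \left(\frac{d}{2k}\right)^{k}
    \;=\; n^{O(1)} \cdot \left(\frac{d}{2k}\right)^{k}. \qedhere
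  \]
\end{proof}

\begin{remark}
  The last estimate is deliberately crude. If $k \leq \min(h, \lg n)$ then
  Lemma~\ref{lem:size} gives
  $|C^k_{n,h}| \leq n^{4 + \lg e} (h/k)^k \leq n^{5.45} (h/k)^k$, which matches
  the bound stated in~\cite{DJT20} for Strahler-universal trees when
  $k \leq \lg n$.

  The algorithm also computes the Strahler number. When it stops, it holds
  $j$-sparse progress measures on both largest dominions. So $k \leq j$ by
  Theorem~\ref{thm:equivalence}, and hence $j = k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJKLS17}
C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan.
Deciding parity games in quasipolynomial time.
In \emph{STOC}, 2017.

\bibitem{Com26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{CDFJLP19}
W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and
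P.~Parys.
Universal trees grow inside separating automata: Quasi-polynomial lower
bounds for parity games.
In \emph{SODA}, 2019.

\bibitem{DJL18}
L.~Daviaud, M.~Jurdzi\'nski, and R.~Lazi\'c.
A pseudo-quasi-polynomial algorithm for mean-payoff parity games.
In \emph{LICS}, 2018.

\bibitem{DJT20}
L.~Daviaud, M.~Jurdzi\'nski, and K.~S. Thejaswini.
The Strahler number of a parity game.
In \emph{ICALP}, LIPIcs 168, 123:1--123:19, 2020.
Section numbers refer to arXiv:2003.08627.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, 1991.

\bibitem{ELS14}
J.~Esparza, M.~Luttenberger, and M.~Schlund.
A brief history of Strahler numbers.
In \emph{LATA}, 2014.

\bibitem{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
\emph{Bell System Technical Journal}, 38(4), 1959.

\bibitem{IL25}
O.~Idir and K.~Lehtinen.
Using games and universal trees to characterise the nondeterministic index of
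tree languages.
In \emph{ICALP}, 2025. arXiv:2504.16819.

\bibitem{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS}, 2000.

\bibitem{JL17}
M.~Jurdzi\'nski and R.~Lazi\'c.
Succinct progress measures for solving parity games.
In \emph{LICS}, 2017.

\bibitem{KL25}
Z.~K. Koh and G.~Loho.
Beyond value iteration for parity games: Strategy iteration with universal
trees.
\emph{Logical Methods in Computer Science}, 21(2), 2025.

\bibitem{Leh18}
K.~Lehtinen.
A modal $\mu$ perspective on solving parity games in quasi-polynomial time.
In \emph{LICS}, 2018.

\bibitem{LB20}
K.~Lehtinen and U.~Boker.
Register games.
\emph{Logical Methods in Computer Science}, 16(2), 2020.

\bibitem{Par19}
P.~Parys.
Parity games: Zielonka's algorithm in quasi-polynomial time.
In \emph{MFCS}, 2019.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
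infinite trees.
\emph{Theoretical Computer Science}, 200, 1998.

\end{thebibliography}

\end{document}
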